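# A short direct proof of Parcet's characterization of B-convex operator spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parcet proved that an operator space has $\Sigma$-subtype if and only if it is $\mathrm B_\Sigma$-convex, if and only if it is uniformly non-$\mathcal L^1(\Sigma)$. We derive this theorem from one elementary inequality for scalar matrices. The proof uses no ultraproducts or limiting arguments, and it gives an explicit estimate. As a supplement, we give a second-moment proof of the theorem of Junge and Parcet that the three conditions are the same for all infinite $\Sigma$.

## 1. Introduction

Let $(d_\sigma)_{\sigma\in\Sigma}$ be positive integers, and let $\zeta^\sigma:\Omega\to U(d_\sigma)$ be independent Haar-distributed unitary matrices. Throughout, $\Gamma$ is a nonempty finite subset of $\Sigma$, and $\Delta=\sum_{\sigma\in\Gamma}d_\sigma^2$.

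For an operator space $F$, let $S^p_n(F)$ and $S^p(F)$ be Pisier's vector-valued Schatten classes [Pi2]. The spaces $\mathcal L^p_F(\Gamma)$ consist of the families $A=(A^\sigma)_{\sigma\in\Gamma}$ with $A^\sigma\in M_{d_\sigma}\otimes F$. Their norms are
$$\|A\|_{\mathcal L^p_F}=\Big(\sum_{\sigma\in\Gamma}d_\sigma\|A^\sigma\|^p_{S^p_{d_\sigma}(F)}\Big)^{1/p},\qquad \|A\|_\infty=\max_{\sigma\in\Gamma}\|A^\sigma\|_{M_{d_\sigma}(F)},$$
and they carry their natural operator space structures. We omit $F$ when $F=\mathbb C$. Define
$$\mathrm T_2(\Gamma,F):\mathcal L^2_F(\Gamma)\to L^2(\Omega;F),\qquad A\mapsto\sum_{\sigma\in\Gamma}d_\sigma\operatorname{tr}(A^\sigma\zeta^\sigma).$$

The following is the main theorem of [Pa], with the definitions written out.

**Theorem 1** (Parcet [Pa, Theorem 3.2]). *For every operator space $E$ and every family $(d_\sigma)_{\sigma\in\Sigma}$, the following are equivalent.*

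**(a)** *$E$ has $\Sigma$-subtype: $\|\mathrm T_2(\Gamma,E)\|_{cb}<\sqrt\Delta$ for some $\Gamma$.*

**(b)** *$E$ is $\mathrm B_\Sigma$-convex: there are $\Gamma$ and $0<\delta\le1$ such that every $A\in\mathcal L^\infty_{S^2(E)}(\Gamma)$ satisfies*
$$\frac1\Delta\inf_{u^\sigma\in U(d_\sigma)}\Big\|\sum_{\sigma\in\Gamma}d_\sigma\operatorname{tr}(A^\sigma u^\sigma)\Big\|_{S^2(E)}\le(1-\delta)\|A\|_\infty .$$

**(c)** *$E$ is uniformly non-$\mathcal L^1(\Sigma)$: there are $\Gamma$ and $\lambda>1$ such that no isomorphism $\Lambda$ from $\mathcal L^1(\Gamma)$ onto a subspace of $S^2(E)$ satisfies $\|\Lambda\|_{cb}\|\Lambda^{-1}\|\le\lambda$.*

### Previous work

For Banach spaces, B-convexity is due to Beck [Be], and the corresponding equivalences are due to Giesy [Gi] and Pisier [Pi1].

In Theorem 1, the implications (a)⇒(b)⇒(c) are easy. Parcet proves (c)⇒(a) by contraposition, starting from almost extremal tensors for $\mathrm T_2$. His proof has four stages.

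1. He determines the equality case in the comparison of the $S^1_n(F)$ and $S^2_n(F)$ norms [Pa, Lemma 2.9].
2. He passes to an operator space ultraproduct to show that almost extremal tensors are almost contractive in $\mathcal L^\infty_F(\Gamma)$ [Pa, Lemma 3.1].
3. He uses Markov's inequality and a perturbation argument to turn a lower bound on average into a lower bound at every unitary.
4. He uses stage 2 to extend this bound from the unitaries to all of $\mathcal L^1(\Gamma)$, and to control the cb-norm.

He also mentions, without details, a somewhat shorter variant that again uses ultraproducts [Pa, Remark 3.3]. I know of no simpler proof in the literature.

Junge and Parcet [JP] later showed that the conditions do not depend on the infinite set $\Sigma$. Their argument rests on Rosenthal-type inequalities for independent noncommutative random variables in $L_p(\ell_1)$.

### What is new

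We prove (c)⇒(a) directly, without stages 1–4. The standard formula for the $S^2_n(F)$ norm writes a tensor as $bYa$, where $Y$ already defines a complete contraction on $L^1$. We apply (c) to $Y$, so we never need an $\mathcal L^\infty$ bound for the tensor itself. A norming functional then reduces the problem to an inequality for scalar matrices, Lemma 3, which follows by expanding squares.

This gives an explicit estimate for each fixed $\Gamma$ (Theorem 2), which appears to be new. We retain from [Pa] the two easy implications, the use of Pisier's norm formula, and the use of the invariance and full support of Haar measure.

Section 2 rewrites the definitions, and Section 3 contains the proof. Section 4 reproves the independence of $\Sigma$ and is not needed for Theorem 1. No result of [Pa] or [JP] is used.

## 2. The three conditions as three constants

Fix $\Gamma$ and put
$$M=\bigoplus_{\sigma\in\Gamma}M_{d_\sigma},\qquad \tau(x)=\frac1\Delta\sum_{\sigma\in\Gamma}d_\sigma\operatorname{tr}x^\sigma,\qquad \|x\|_p=\tau(|x|^p)^{1/p}.$$
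Then $\tau(1)=1$, and the operator norm satisfies $\|x\|_\infty\le\sqrt\Delta\,\|x\|_2$. Let $U$ be the unitary group of $M$. Its Haar probability measure $du$ is the law of $(\zeta^\sigma)_{\sigma\in\Gamma}$. Put
$$P=\{a\in M:\ a\ge0,\ \tau(a^4)\le1\}.$$
Write $L^1$ for $(M,\|\cdot\|_1)$, that is, for $\mathcal L^1(\Gamma)$ with all matrix norms divided by $\Delta$. For $A\in M\otimes F$, define $\Lambda_A:L^1\to F$ by
$$\Lambda_A(x)=\frac1\Delta\sum_{\sigma\in\Gamma}d_\sigma\operatorname{tr}(A^\sigma x^\sigma).$$

We use three standard descriptions of the norms involved. All three are also background facts in [Pa].

**(F1)** The map $A\mapsto\Lambda_A$ is an isometry of $\mathcal L^\infty_F(\Gamma)$ onto $CB(L^1,F)$. This is the identity $X^*\otimes_{\min}F=CB(X,F)$ for finite-dimensional $X$, with the trace duality convention of [GP].

**(F2)** For $A\in M_n\otimes F$, by [Pi2, Theorem 1.5],
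$$\|A\|_{S^2_n(F)}=\inf\big\{\|b\|_{S^4_n}\|Y\|_{M_n(F)}\|a\|_{S^4_n}:\ A=bYa,\ \ a,b\in M_n\big\}.$$

**(F3)** The cb-norm of a map $T:X\to X'$ is the norm of $\mathrm{id}\otimes T:S^2(X)\to S^2(X')$ [Pi2, Lemma 1.7]. Moreover, $S^2(\cdot)$ commutes with $S^2_n(\cdot)$, with weighted $\ell^2$-sums and with $L^2(\Omega;\cdot)$ [Pi2, Chapters 1 and 2]. Thus $\|\mathrm T_2(\Gamma,E)\|_{cb}=\|\mathrm T_2(\Gamma,S^2(E))\|$.

For an operator space $F$, let $\Lambda$ range over the complete contractions $L^1\to F$, and set
$$\alpha=\sup_{\Lambda}\sup_{a,b\in P}\Big(\int_U\|\Lambda(aub)\|^2du\Big)^{1/2},\qquad \beta=\sup_\Lambda\min_{u\in U}\|\Lambda u\|,\qquad \gamma=\sup_\Lambda\min_{\|x\|_1=1}\|\Lambda x\|.$$

*For $F=S^2(E)$, conditions* (a), (b), (c) *say respectively that $\alpha<1$, $\beta<1$, $\gamma<1$ for some $\Gamma$.*

For (b), this is (F1). For (c), normalize $\|\Lambda\|_{cb}=1$. For (a), by (F3) it suffices to check that for every $F$,
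$$\|\mathrm T_2(\Gamma,F)\|=\sqrt\Delta\,\alpha. \tag{1}$$
This is (F2) applied block by block. Consider the tensors
$$A=bYa\qquad\text{with } a,b\in P,\quad \|Y\|_\infty\le1. \tag{2}$$

Such a tensor satisfies $\|A^\sigma\|^2_{S^2_{d_\sigma}(F)}\le\frac12\operatorname{tr}\big((a^\sigma)^4+(b^\sigma)^4\big)$, so $\|A\|^2_{\mathcal L^2_F}\le\Delta$.

Conversely, suppose $\|A\|^2_{\mathcal L^2_F}<\Delta$. Choose $t_\sigma>\|A^\sigma\|_{S^2_{d_\sigma}(F)}$ with $\sum d_\sigma t_\sigma^2\le\Delta$. Factor $A^\sigma=b^\sigma Y^\sigma a^\sigma$ with $\|Y^\sigma\|\le1$ and $\|a^\sigma\|_{S^4},\|b^\sigma\|_{S^4}\le\sqrt{t_\sigma}$. Absorbing the unitary polar factors of $a^\sigma$ and $b^\sigma$ into $Y^\sigma$ puts $A$ in the form (2).

Hence $\sqrt\Delta\,\|\mathrm T_2(\Gamma,F)\|$ is the supremum of $\Delta\|\Lambda_A\|_{L^2(U;F)}$ over the tensors (2). Since $\Lambda_{bYa}(u)=\Lambda_Y(aub)$, this supremum equals $\Delta\alpha$ by (F1), which proves (1).

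## 3. The proof

By Section 2, Theorem 1 follows from the next statement with $F=S^2(E)$. We write $t_+=\max(t,0)$.

**Theorem 2.** *For every operator space $F$ and every $\Gamma$, we have $\gamma\le\beta\le\alpha$ and*
$$\alpha^2\le1-\frac1{10\Delta}\int_U\big(1-\gamma-\|u-1\|_\infty\big)_+^2\,du. \tag{3}$$
*In particular, if one of $\alpha,\beta,\gamma$ is less than $1$, then all three are.*

**Lemma 3.** *If $a,b\in P$, $u\in U$, and $w\in M$ has $\|w\|_\infty\le1$, then*
$$\operatorname{Re}\tau(w^*aub)\le1-\tfrac1{10}\|w-u\|_2^2 .$$

*Proof.* Let $\rho$ be the left side. Since $|1-t|\le|1-t^2|$ for $t\ge0$, expanding squares gives
$$\begin{aligned}
r^2&:=\|1-a\|_2^2\le\|1-a^2\|_2^2\le2-2\|a\|_2^2,\\
s^2&:=\|1-b\|_2^2\le\|1-b^2\|_2^2\le2-2\|b\|_2^2,\\
q^2&:=\|aw-ub\|_2^2\le\|a\|_2^2+\|b\|_2^2-2\rho .
\end{aligned}$$
Thus $r^2+s^2+2q^2\le4(1-\rho)$. Now $w-u=(1-a)w+u(b-1)+(aw-ub)$, so by Cauchy–Schwarz,
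$$\|w-u\|_2^2\le(r+s+q)^2\le\tfrac52(r^2+s^2+2q^2)\le10(1-\rho).\qquad\square$$

*Proof of Theorem 2.* Unitaries have $\|u\|_1=1$, so $\gamma\le\beta$. Taking $a=b=1$ gives $\beta\le\alpha$.

To prove (3), fix a complete contraction $\Lambda:L^1\to F$ and $a,b\in P$. By the definition of $\gamma$, there is $x$ with $\|x\|_1=1$ and $\|\Lambda x\|\le\gamma$. Write $x=v|x|$ with $v\in U$, so that $\tau(v^*x)=1$.

Given $u\in U$, choose $\xi\in F^*$ with $\|\xi\|\le1$ and $\xi(\Lambda(aub))=\|\Lambda(aub)\|$. Write $\xi\circ\Lambda=\tau(w^*\,\cdot\,)$ with $w\in M$. Then $\|w\|_\infty\le1$ and $|\tau(w^*x)|\le\gamma$, so
$$1-\gamma\le|\tau((v-w)^*x)|\le\|v-w\|_\infty\le\|u-v\|_\infty+\sqrt\Delta\,\|w-u\|_2 .$$
Lemma 3 therefore gives
$$\|\Lambda(aub)\|=\tau(w^*aub)\le1-\frac1{10\Delta}\big(1-\gamma-\|u-v\|_\infty\big)_+^2 .$$
The left side lies in $[0,1]$, so its square obeys the same bound. Integrate over $u$. By the invariance of Haar measure we may replace $v$ by $1$, and (3) follows.

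If $\gamma<1$, the integrand in (3) is positive on a neighbourhood of $1$, so $\alpha<1$. $\square$

This completes the proof of Theorem 1.

## 4. Supplement: independence of $\Sigma$

Let $F=S^2(E)$ and put
$$\beta_m=\sup_{f_1,\dots,f_m\in F,\ \|f_k\|\le1}\ \ \min_{|z_1|=\dots=|z_m|=1}\Big\|\frac1m\sum_{k=1}^mz_kf_k\Big\|.$$
By definition, $F$ is B-convex as a Banach space if $\beta_m<1$ for some $m$.

**Proposition 4.** *For $F=S^2(E)$, every $\Gamma$ and every $m\ge1$,*
$$\gamma\le\beta_{|\Gamma|}\qquad\text{and}\qquad\beta_m\le\alpha\Big(1+\frac{\Delta-1}m\Big)^{1/2}.$$

**Corollary 5** (Junge–Parcet [JP]). *If $\Sigma$ is infinite, the conditions of Theorem 1 hold if and only if $S^2(E)$ is B-convex as a Banach space.*

*Proof.* If $\beta_m<1$, then $\gamma<1$ for any $\Gamma$ with $m$ elements. If $\alpha<1$ for some $\Gamma$, then $\beta_m<1$ for large $m$. $\square$

To prove Proposition 4 we use sums of independent copies, a construction taken from [JP]. We test it against condition (a), so that only a second moment and the values at unitaries are needed. We do not recover the much more general embedding theorem of [JP]. The operators $q_k$ below are the square-root measurement of port-based teleportation [IH], and the same second moment appears in the analysis of that protocol in [BK].

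We need two more standard facts [Pi2, Theorem 1.9 and Corollary 1.3]:

- $S^2_n(S^2_l(X))=S^2_{nl}(X)$ completely isometrically, also for $l=\infty$.
- The $S^2_n(X)$ norm of a block-diagonal matrix is the $\ell^2$-sum of the norms of its blocks.

*Proof of Proposition 4.* Let $p_\sigma\in M$ be the unit of the block $\sigma$, and put $x_\sigma=p_\sigma/\tau(p_\sigma)$. Each $x_\sigma$ has $L^1$ norm one, and so does $|\Gamma|^{-1}\sum z_\sigma x_\sigma$ whenever all $|z_\sigma|=1$. Taking $f_\sigma=\Lambda x_\sigma$ gives the first inequality.

We prove the second inequality in four steps.

*Normalization.* Embed $M$ in $M_\Delta$ by repeating the block $\sigma$ exactly $d_\sigma$ times. Then $\tau$ is the restriction of the normalized trace, and we write $\tau$ for all normalized traces. Let $L^2_n(F)$ be $S^2_n(F)$ with all matrix norms divided by $\sqrt n$.

Put $n=\Delta^m$ and $G=L^2_n(F)$. Since $F=S^2(E)$, the space $G$ is completely isometric to $F$, so it has the same constant $\alpha$. By (1) and the two facts above, every $A\in M\otimes G$ satisfies
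$$\min_{u\in U}\|\Lambda_Au\|_G\le\alpha\,\Delta^{-1/2}\|A\|_{\mathcal L^2_G}=\alpha\,\|A\|_{L^2_{\Delta n}(F)}. \tag{4}$$

*The test tensor.* With $e^\sigma_{ij}$ the matrix units of $M$, let
$$h=\sum_{\sigma\in\Gamma}\frac{\Delta}{d_\sigma}\sum_{i,j=1}^{d_\sigma}e^\sigma_{ij}\otimes e^\sigma_{ij}\in M\otimes M .$$
Each inner sum is $d_\sigma$ times a rank-one projection in $M_{d_\sigma}\otimes M_{d_\sigma}$. Direct calculation gives
$$h\ge0,\qquad(\mathrm{id}\otimes\tau)(h)=1,\qquad\tau(h^2)=\Delta,\qquad(\tau\otimes\mathrm{id})\big(h(u\otimes1)\big)=u^{t},$$
where $u^t$ is the transpose.

Let $\pi_k:M\to M^{\otimes m}\subset M_n$ be the embedding as the $k$-th tensor factor, and put $h_k=(\mathrm{id}\otimes\pi_k)(h)$. Given $f_1,\dots,f_m$ in the unit ball of $F$, set
$$A=\frac1m\sum_{k=1}^mh_k\otimes f_k,\qquad H=\frac1m\sum_{k=1}^mh_k .$$

*Upper bound.* For $k\ne l$, taking the partial trace over the $k$-th factor shows that $\tau(h_kh_l)=1$. Hence $\tau(H^2)=1+(\Delta-1)/m$.

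Put $q_k=m^{-1}H^{-1/2}h_kH^{-1/2}$, with inverses taken on the support of $H$. Then $q_k\ge0$ and $\sum q_k\le1$. The matrix $Y=\sum q_k\otimes f_k$ has norm at most $1$ in $M_{\Delta n}(F)$, because $Y=R\operatorname{diag}(1\otimes f_k)R^*$ for the contractive row $R=(q_1^{1/2},\dots,q_m^{1/2})$. Since $A=H^{1/2}YH^{1/2}$, (F2) gives
$$\|A\|_{L^2_{\Delta n}(F)}\le\tau(H^2)^{1/2}=\Big(1+\frac{\Delta-1}m\Big)^{1/2}.$$

*Lower bound.* For $u\in U$ we have $\Lambda_Au=m^{-1}\sum_k\pi_k(u^t)\otimes f_k$. The unitaries $\pi_k(u^t)$ commute, so one unitary conjugation diagonalizes them all. By (F2), this conjugation preserves the norm of $G$. Each diagonal entry of the resulting matrix has the form $m^{-1}\sum z_kf_k$ with $|z_k|=1$. Therefore
$$\|\Lambda_Au\|_G\ge\min_{|z_k|=1}\Big\|\frac1m\sum_{k=1}^mz_kf_k\Big\|.$$

Insert both bounds in (4) and take the supremum over $f_1,\dots,f_m$. $\square$
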